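\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\ir}[1]{\int_{\R^2}#1\,dx}
\newcommand{\iir}[1]{\iint_{\R^2\times\R^2}#1\,dx\,dy}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\tS}{\widetilde S}
\newcommand{\tE}{\widetilde E}

\title[Ground states of the logarithmic Schr\"odinger-Poisson system]{Existence, uniqueness and symmetry breaking for the Schr\"odinger-Poisson system with a logarithmic nonlinearity in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize, at fixed mass, the planar Schr\"odinger-Poisson energy with a logarithmic external potential and a logarithmic local nonlinearity, for arbitrary real coupling constants. We determine exactly when this energy is bounded from below, which settles all cases left open by Dolbeault, Frank and Jeanjean, and exactly when the infimum is achieved. We then prove that the minimizer is radial and unique up to the invariances, with no smallness condition, unless the Poisson coupling is repulsive and the nonlinearity is focusing. This exception is necessary: on every ray of parameters with these signs on which the energy is bounded from below, radial symmetry is broken at strong coupling.
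\end{abstract}

\maketitle

\section{The Schr\"odinger-Poisson energy with three logarithmic terms}

In the plane, a dilation changes both the Poisson energy and the entropy of a density by a multiple of the logarithm of the dilation factor. At large scales, the same is true of the potential energy in a trap with logarithmic growth. When the three terms appear together in a Schr\"odinger energy, none of them dominates, and the behavior of the system depends on the balance between the coupling constants.

This model was studied by J.~Dolbeault, R.L.~Frank and L.~Jeanjean in~\cite{DFJ}. Building on the logarithmic Hardy-Littlewood-Sobolev inequality~\cite{CL,Be} and on its generalization in~\cite{DL}, they gave conditions under which the energy is, or is not, bounded from below. The aim of the present paper is to complete their picture and to go on to the \emph{ground states}, that is, the minimizers at fixed mass.

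For an attractive Poisson coupling without potential and without local term, existence and uniqueness of the ground state go back to~\cite{St,CSV}. Power nonlinearities are treated in~\cite{CW,CJ}. With the logarithmic trap, an attractive coupling and a cubic term, Y.~Guo, W.~Liang and Y.~Li~\cite{GLL} prove uniqueness for masses close to the critical one. For the focusing logarithmic Schr\"odinger equation without Poisson term, uniqueness results can be found in~\cite{DMS,Tr} and, for a class of radial potentials, in~\cite{ZZ}. The Poisson term and the focusing logarithmic nonlinearity are combined in~\cite{LYY}, where solutions of fixed frequency are constructed for potentials growing at least like a power.\medskip

Given $\alpha$, $\beta$, $\gamma\in\R$, the \emph{Schr\"odinger energy} of~\cite{DFJ} is
\[
\mathcal E[u]:=K[u]+2\,\alpha\,L[u]+\beta\,D[u]+\gamma\,S[u]
\]
where, with $\rho:=|u|^2$ and $\ell(x):=\log(1+|x|^2)$,
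\begin{align*}
K[u]&:=\ir{|\nabla u|^2}\,,&D[u]&:=-\iir{\rho(x)\,\rho(y)\log|x-y|}\,,\\
L[u]&:=\ir{\ell\,\rho}\,,&S[u]&:=\ir{\rho\log\rho}\,.
\end{align*}
The coupling is \emph{attractive} if $\beta<0$ and \emph{repulsive} if $\beta>0$. The nonlinearity is \emph{focusing} if $\gamma<0$ and \emph{defocusing} if $\gamma>0$. So that all four terms are finite, we work as in~\cite{St,CW} on
\[
\cH_M:=\big\{u\in\mathrm H^1(\R^2;\mathbb C)\,:\,\|u\|_2^2=M\,,\ L[u]<\infty\big\}\,.
\]
The mass can be scaled out. If we set
\[
a:=2\,\alpha\,,\quad b:=M\,\beta\,,\quad E=E_{a,b,\gamma}:=K+a\,L+b\,D+\gamma\,S\,,
\]
then $\mathcal E[\sqrt M\,u]=M\,(E[u]+\gamma\log M)$ for $u\in\cH_1$. We therefore state all results for $E$ on $\cH_1$, and a ground state is a minimizer of $E$ on $\cH_1$.

Boundedness from below is decided in~\cite[Theorem~10]{DFJ} except in the cases
\begin{equation}\label{open}
\gamma<0\le a<b\le a-\gamma\qquad\mbox{and}\qquad\gamma>0\,,\quad b=a-\gamma\ge0\,.
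\end{equation}
Existence and uniqueness of ground states are not addressed there.

The plan is the following. In Section~\ref{Sec:Bounds} we prove a threshold inequality and settle the cases~\eqref{open}: see Theorem~\ref{Thm:Bounded}. In Section~\ref{Sec:Existence} we give a necessary and sufficient condition for the existence of a ground state (Theorem~\ref{Thm:Existence}). Section~\ref{Sec:Unique} contains our main result, Theorem~\ref{Thm:Unique}, on uniqueness and symmetry breaking. Its core is the attractive case, in which the energy is not convex in $\rho$.

\section{Logarithmic inequalities and bounds on the energy}\label{Sec:Bounds}

\subsection{Known inequalities and a nonnegative kernel}

On $\cH_1$, the \emph{logarithmic Sobolev inequality}~\cite{We} and the \emph{logarithmic Hardy-Littlewood-Sobolev inequality}~\cite{CL,Be} read
\begin{equation}\label{LS}
S\le\log\frac K{\pi\,e}\qquad\mbox{and}\qquad2\,D\le S+\log(\pi\,e)\,,\quad\mbox{so that}\quad2\,D\le\log K\,.
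\end{equation}
Equality holds in the first one exactly for the Gaussians $c\,e^{-\lambda|x-x_0|^2}$, see~\cite{Ca}. We shall also use~\cite[Theorem~10\,(ii)]{DFJ}, according to which $E$ is bounded from below if $a\ge0$ and
\begin{equation}\label{DFJ}
\mbox{either}\quad\gamma\le0\,,\ b\le a\,,\qquad\mbox{or}\quad\gamma>0\,,\ b\le2\,(a-\gamma)\,,\ b<a-\gamma\,.
\end{equation}
Finally, if $u\ge0$ and $u^*$ is its symmetric decreasing rearrangement, then
\begin{equation}\label{rearr}
K[u^*]\le K[u]\,,\quad S[u^*]=S[u]\,,\quad L[u^*]\le L[u]\,,\quad D[u^*]\ge D[u]\,.
\end{equation}
Equality for $L$ forces $u=u^*$, and the same holds with any strictly increasing radial weight in place of $\ell$. Equality for $D$ forces $u$ to be a translate of $u^*$. See~\cite[Chapters~3 and~7]{LL} and~\cite[Lemma~2]{CL}.

For a probability density $\rho=|u|^2$, let
\[
I[u]:=\iir{k(x,y)\,\rho(x)\,\rho(y)}\,,\quad k(x,y):=\frac{\ell(x)+\ell(y)}2-\log|x-y|\,,
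\]
so that $I=L+D$ on $\cH_1$.

\begin{lemma}\label{Lem:Kernel}
The kernel $k$ is nonnegative and
\begin{equation}\label{kbounds}
\tfrac12\min\{\ell(x),\ell(y)\}-\log2\le k(x,y)\le\min\{\ell(x),\ell(y)\}+\log\Big(1+\frac1{|x-y|}\Big)\,.
\end{equation}
If $f$ is the difference of two probability densities for which $I$ is finite, then $\iint k(x,y)\,f(x)\,f(y)\,dx\,dy$ converges absolutely and is nonnegative. In particular, $I$ is convex in $\rho$.
\end{lemma}

\begin{proof}
Write $\langle x\rangle=\sqrt{1+|x|^2}$. If $|x|\le|y|$, then $|x-y|\le2\,\langle y\rangle$ and $\langle y\rangle\le\langle x\rangle\,(1+|x-y|)$. This gives~\eqref{kbounds}.

The other statements are classical. If $\xi$, $\xi'\in\mathbb S^2$ are the stereographic images of $x$ and $y$, then $k=k_1$, where for $0<\theta\le1$
\[
k_\theta:=-\frac12\log\frac{1-\theta\,\xi\cdot\xi'}2=\frac{\log2}2+\sum_{j\ge1}\frac{\theta^j}{2\,j}\,(\xi\cdot\xi')^j\,.
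\]
We have $0\le k_\theta\le k+\frac12\log2$. For $\theta<1$ the kernel $k_\theta$ is bounded and positive semi-definite, so that $2\iint k_\theta\,\rho_1\,\rho_2\le\iint k_\theta\,\rho_1\,\rho_1+\iint k_\theta\,\rho_2\,\rho_2$. We let $\theta\to1$, using Fatou's lemma on the left and dominated convergence on the right.
\end{proof}

\subsection{A threshold inequality}

The functional $I$ does not control $L$, but it does control the tails of $\rho$. Let $T(\tau):=\int_{\{\ell>\tau\}}\rho\,dx$. By~\eqref{kbounds},
\begin{equation}\label{tail}
\int_0^\infty T^2\,d\tau=\iir{\min\{\ell(x),\ell(y)\}\,\rho(x)\,\rho(y)}\le2\,I+2\log2\,.
\end{equation}
This is enough to bound from below the weighted entropy
\[
\tS[u]:=\ir{\rho\log\big((1+|x|^2)\,\rho\big)}\,,
\]
which equals $S+L$ on $\cH_1$.

\begin{lemma}\label{Lem:Threshold}
If $\rho$ is a probability density with $I<\infty$, then $\tS$ is well defined in $(-\infty,+\infty]$ and, for any $b>0$,
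\[
\tS+b\,I\ge-\,\frac2b-b\log2-\log\pi\,.
\]
\end{lemma}

The left-hand side is the free energy $S+a\,L+b\,D$ on the half-line $b=a-1>0$, which is the case left open in~\cite[Theorem~3]{DFJ}.

\begin{proof}
The function $\nu:=\big(\pi\,(1+|x|^2)\,(1+\ell)^2\big)^{-1}$ is a probability density. By the Cauchy-Schwarz inequality, $\int\log(1+\ell)\,\rho\,dx=\int_0^\infty\frac{T\,d\tau}{1+\tau}\le\|T\|_2<\infty$. Hence
\begin{equation}\label{relent}
\tS=\ir{\Big(\rho\log\frac\rho\nu-\rho+\nu\Big)}-2\int_0^\infty\frac{T(\tau)}{1+\tau}\,d\tau-\log\pi\,,
\end{equation}
where the first integrand is nonnegative. With~\eqref{tail} we get $\tS+b\,I\ge\frac b2\,\|T\|_2^2-2\,\|T\|_2-b\log2-\log\pi$, and it remains to minimize in $\|T\|_2$.
\end{proof}

\subsection{Boundedness from below of the Schr\"odinger energy}

Let $\gamma_\pm:=\max\{\pm\gamma,0\}$ and
\[
\kappa:=a-\gamma_+\,.
\]
On $\cH_1$ the energy can be rewritten as
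\begin{equation}\label{split}
E=K+(\kappa-b)\,L+b\,I+\gamma_+\,\tS-\gamma_-\,S\,.
\end{equation}

\begin{theorem}\label{Thm:Bounded}
The energy $E$ is bounded from below on $\cH_1$ if and only if
\[
a\ge0\,,\quad b\le\min\{\kappa,2\,\kappa\}\,,
\]
and we are not in the case $b=0$, $a=\gamma>0$.
\end{theorem}

Thus $E$ is unbounded from below in the whole first region of~\eqref{open}. In the second one, it is bounded from below exactly if $b>0$. We denote by $\cB$ the cone of parameters $(a,b,\gamma)$ described in Theorem~\ref{Thm:Bounded}.

\begin{proof}
The only points of $\cB$ not covered by~\eqref{DFJ} are those with $\gamma>0$ and $b=\kappa>0$. For them, $E=K+\gamma\,\big(\tS+\frac b\gamma\,I\big)$ is bounded from below by Lemma~\ref{Lem:Threshold}.

Conversely, assume that $E$ is bounded from below. Take a smooth $\phi\in\cH_1$ supported in $\{1\le|x|\le2\}$, fix $\varepsilon\in(0,1]$, and let $u_R:=\sqrt{1-\varepsilon}\,\phi+\sqrt\varepsilon\,\phi_R$ with $R\to+\infty$. We make two choices of $\phi_R$.

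If $\phi_R=\phi(\cdot-R\,e)$ with $|e|=1$, then $K[u_R]$ and $S[u_R]$ are constant for large $R$, and
\[
E[u_R]=2\,\varepsilon\,\big(a-(1-\varepsilon)\,b\big)\log R+O(1)\,.
\]
Taking $\varepsilon=1$ and then $\varepsilon$ small, we find that $a\ge0$ and $b\le a$.

If $\phi_R=R^{-1}\phi(\cdot/R)$, as in~\cite{DFJ}, then
\[
E[u_R]=\varepsilon\,\big(2\,(a-\gamma)-(2-\varepsilon)\,b\big)\log R+O(1)\,,
\]
which gives $b\le2\,(a-\gamma)$ and $b\le a-\gamma$.

Finally, let $b=0$ and $a=\gamma>0$, so that $E=K+\gamma\,\tS$. For $u^2=\frac\zeta\pi\,(1+|x|^2)^{-1-\zeta}$ with $0<\zeta\le1$, we have $K\le1$ and $\tS=\log(\zeta/\pi)-1$. Hence $E[u]\to-\infty$ as $\zeta\to0_+$.
\end{proof}

\section{Existence and non-existence of ground states}\label{Sec:Existence}

\begin{theorem}\label{Thm:Existence}
Let $(a,b,\gamma)\in\cB$. There is a ground state if and only if
\[
\mbox{either}\quad\gamma\le0\ \mbox{ and }\ (a,b,\gamma)\neq(0,0,0)\,,\qquad\mbox{or}\quad\gamma>0\ \mbox{ and }\ b<\min\{\kappa,2\,\kappa\}\,.
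\]
If $\gamma>0$ and $b=\kappa>0$, there is a positive radial function $u_\star$ to which every minimizing sequence converges in $\mathrm H^1(\R^2)$, up to phases. It satisfies
\begin{equation}\label{cusp}
u_\star(x)^2\sim\frac\gamma{2\,\pi\,b\,|x|^2\,(\log|x|)^2}\quad\mbox{as}\quad|x|\to+\infty\,,
\end{equation}
so that $L[u_\star]=+\infty$.
\end{theorem}

When $b=\kappa>0$, the term $L$ disappears from~\eqref{split}. In this case we also consider the \emph{relaxed energy}
\[
\tE:=K+b\,I+\gamma_+\,\tS-\gamma_-\,S\quad\mbox{on}\quad\big\{u\in\mathrm H^1(\R^2)\,:\,\|u\|_2=1\,,\ I[u]<\infty\big\}\,,
\]
with values in $(-\infty,+\infty]$. Terms with a zero coefficient are omitted. We have $\inf\tE=\inf E$. Indeed, let $\tE[u]<\infty$ and let $\chi$ be a smooth cut-off function. The normalized functions $u_R=c_R\,\chi(\cdot/R)\,u$ belong to $\cH_1$, and $E[u_R]\to\tE[u]$ by dominated convergence.

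\subsection{Compactness and the Euler-Lagrange equation}

\begin{lemma}\label{Lem:Compact}
Assume that $\|u_n\|_2=1$ and that $K[u_n]+I[u_n]$ is bounded. Then a subsequence converges to some $u$ weakly in $\mathrm H^1$, almost everywhere, and in $\mathrm L^q$ for $2\le q<\infty$. Along it, $K$, $L$, $I$, $\tS$ and $-S$ are bounded from below and lower semicontinuous. If $L[u_n]$ is bounded, then $I[u_n]\to I[u]$.
\end{lemma}

\begin{proof}
Since $T_n$ is nonincreasing, \eqref{tail} gives $\tau\,T_n(\tau)^2\le C$. So $(\rho_n)$ is tight, and the convergence follows from Rellich's theorem. The claim on $K$ is standard, and Fatou's lemma applies to $L$, to $I$ and to the negative part of $\rho_n\log\rho_n$. The positive part is dominated by $\rho_n^2$ and converges in $\mathrm L^1$. In~\eqref{relent}, Fatou's lemma applies to the first term, and the second one converges because $T_n\rightharpoonup T$ in $\mathrm L^2(0,\infty)$.

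By~\eqref{kbounds}, $k^2\le2\,\ell(x)\,\ell(y)+h(x-y)$ with $h\in\mathrm L^2(\R^2)$. If $L[u_n]$ is bounded, then so is $\iint k^2\rho_n\,\rho_n$. Replacing $k$ by $\min\{k,N\}$ thus changes $I[u_n]$ by $O(1/N)$ uniformly in $n$, and the last claim follows.
\end{proof}

\begin{lemma}\label{Lem:EL}
Let $u$ be a minimizer of $E$, of $E$ among radial functions, or of $\tE$. Up to a constant phase, $u$ is positive and smooth, and for some $\mu\in\R$
\begin{equation}\label{EL}
-\Delta u+U\,u+\gamma\,u\log u^2=\mu\,u
\end{equation}
with
\begin{equation}\label{U}
U:=(a-b)\,\ell+2\,b\int_{\R^2}k(\cdot,y)\,\rho(y)\,dy\,,\qquad\Delta U=a\,\Delta\ell-4\,\pi\,b\,\rho\,.
\end{equation}
If $b\ge0$ and $\gamma\ge0$, there is at most one positive minimizer, and it is radial.
\end{lemma}

\begin{proof}
The function $|u|$ is also a minimizer. Compactly supported variations show that it solves~\eqref{EL}, and $U$ is locally bounded by~\eqref{kbounds}. Hence $|u|\in\mathrm W^{2,q}_{\rm loc}$ for all finite $q$, and $\Delta|u|\le C\,|u|\,\big(1+\big|\log|u|\big|\big)$ locally. Since $\int_0\frac{ds}{s\sqrt{|\log s|}}=\infty$, V\'azquez's strong maximum principle~\cite{Va} gives $|u|>0$, and smoothness follows. The phase is constant because $0=K[u]-K[|u|]=\int\rho\,|\nabla(u/|u|)|^2\,dx$.

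The last statement follows from the convexity argument of~\cite{BBL}. The functionals $L$, $I$, $S$ and $\tS$ are linear or convex in $\rho$. Moreover, $K$ is strictly convex on positive probability densities by~\cite[Theorem~7.8]{LL}. Radial symmetry is a consequence of uniqueness.
\end{proof}

For a radial function $u\in\mathrm H^1(\R^2)$ with $\|u\|_2=1$, we write $r=|x|$ and $m(r):=\int_{B_r}\rho\,dx$. From $\rho(r)\le2\int_r^\infty|u\,u'|\,ds$ we get Strauss' estimate~\cite{Str}
\begin{equation}\label{Strauss}
\rho(r)\le\frac{\sqrt{K[u]}}{\pi\,r}\,.
\end{equation}
In the radial case, \eqref{U} gives
\begin{equation}\label{SC}
r\,U'=\frac{2\,a\,r^2}{1+r^2}-2\,b\,m\,.
\end{equation}
If $u$ is a positive radial solution of~\eqref{EL}, we set
\[
Q:=\frac{\Delta u}u=U-\mu+\gamma\log\rho\,.
\]
The function $f=\sqrt r\,u$ solves $f''=\big(Q-\frac1{4r^2}\big)f$ and has no zero in $(0,\infty)$. By Sturm's comparison theorem,
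\begin{equation}\label{Sturm}
\limsup_{r\to+\infty}Q(r)\ge0\,.
\end{equation}

\subsection{Proof of Theorem~\ref{Thm:Existence}}

The cone $\cB$ splits into five cases.\smallskip

\noindent\emph{Case 1: $b<\min\{\kappa,2\,\kappa\}$.} If $a>0$, then $2\,(a-\varepsilon,b,\gamma)\in\cB$ for small $\varepsilon>0$, so that
\[
E=\tfrac12\,K+\varepsilon\,L+\tfrac12\,E_{2(a-\varepsilon),2b,2\gamma}\ge\tfrac12\,K+\varepsilon\,L-C\,.
\]
If $a=0$, then $b<0$, and by~\eqref{rearr} we can take a radial minimizing sequence. As $2\,(0,b+\varepsilon,\gamma)\in\cB$, we have $E\ge\frac12K-\varepsilon\,D-C$. By~\eqref{LS}, both $K$ and $-D$ are bounded from above along the sequence. Newton's theorem gives
\[
-D=\iir{\log\max\{|x|,|y|\}\,\rho(x)\,\rho(y)}\ge\frac L2-\frac12\ir{\log\big(1+|x|^{-2}\big)\,\rho}\,,
\]
and the last integral is at most $C\,\|\rho\|_2$.

In both situations we have a minimizing sequence along which $K$ and $L$ are bounded, and so is $I\le L+\frac12\log K$. Since $\kappa-b>0$, Lemma~\ref{Lem:Compact} and~\eqref{split} yield a ground state. The same argument yields a minimizer among radial functions.\smallskip

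\noindent\emph{Case 2: $a=b=0$ and $\gamma\le0$.} If $\gamma<0$, then by~\eqref{LS} the ground states are the Gaussians with $K=|\gamma|$. If $\gamma=0$, the infimum is $0$ and is not achieved.\smallskip

\noindent\emph{Case 3: $b=2\,\kappa<0$.} Here $\gamma>0$. For $u_\lambda=\lambda\,u(\lambda\,\cdot)$, the quantity
\[
E[u_\lambda]=\lambda^2\,K[u]+a\ir{\log\big(\lambda^2+|x|^2\big)\,\rho}+b\,D[u]+\gamma\,S[u]
\]
is strictly increasing in $\lambda$. Hence there is no ground state.\smallskip

In the two remaining cases, $b=\kappa>0$. Then $2\,(a-\varepsilon,b-\varepsilon,\gamma)\in\cB$ for small $\varepsilon>0$, so that $E\ge\frac12K+\varepsilon\,I-C$. By Lemma~\ref{Lem:Compact}, any minimizing sequence has a subsequence which converges to a minimizer $u$ of $\tE$. Each term of $\tE$ is lower semicontinuous, so $K$ converges and the convergence is strong in $\mathrm H^1$. We may assume that $u>0$.\smallskip

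\noindent\emph{Case 4: $b=\kappa>0$ and $\gamma\le0$.} We have to show that $L[u]<\infty$. Suppose not. As $a=b$, \eqref{kbounds} and monotone convergence show that $U(x)\to+\infty$ as $|x|\to+\infty$. Since $U\rho$ and $\gamma\,\rho\log\rho$ are integrable, we can test~\eqref{EL} with $\chi^2u$ for any bounded Lipschitz function $\chi$:
\[
\|\nabla(\chi\,u)\|_2^2+\ir{(U-\mu+\gamma\log\rho)\,\chi^2\rho}=\ir{|\nabla\chi|^2\rho}\,.
\]
By the Gagliardo-Nirenberg inequality,
\[
|\gamma|\ir{\chi^2\rho\log\rho}\le|\gamma|\,\|\rho\|_2\,\|\chi\,u\|_4^2\le\|\nabla(\chi\,u)\|_2^2+C\,\|\chi\,u\|_2^2
\]
with $C$ independent of $\chi$. Choose $R$ such that $U\ge\mu+C+1$ outside $B_R$, and take $\chi=\min\{(|x|-R)_+,n\}$. We obtain $\int\chi^2\rho\,dx\le1$ for all $n$. So $\rho$ has a finite second moment, a contradiction.\smallskip

\noindent\emph{Case 5: $b=\kappa>0$ and $\gamma>0$.} By Lemma~\ref{Lem:EL}, $\tE$ has a unique positive minimizer $u=u_\star$, which is radial. A ground state would minimize $\tE$, so it only remains to prove~\eqref{cusp}.

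We first show that $Q(r)\to0$ as $r\to+\infty$. We have
\[
Q'=U'+2\,\gamma\,u'/u\,,\qquad\Delta Q=\Delta U+2\,\gamma\,\big(Q-(u'/u)^2\big)\,.
\]
Both $U'$ and $\Delta U$ tend to $0$, by~\eqref{U}--\eqref{SC}. Hence $Q''=2\,\gamma\,Q+o(1)$ at the zeros of $Q'$. If there are arbitrarily large zeros, we apply this at the maximum and at the minimum of $Q$ between two of them, and find that $Q\to0$. Otherwise $Q$ has a limit, which belongs to $[0,+\infty]$ by~\eqref{Sturm}. If it were positive, the square integrable function $f=\sqrt r\,u$ would satisfy $f''\ge\varepsilon\,f$ for large $r$ and decay exponentially. This is incompatible with $\gamma\log\rho\ge\mu-U\ge-\,C\log r$. So $Q\to0$.

Now let $\tau=\log r$, $n(\tau)=1-m(r)$ and $N(\tau)=\int_0^\tau n$. Since $a-b=\gamma$, \eqref{SC} gives $U=2\,\gamma\,\tau+2\,b\,N+\mbox{const}+o(1)$. Therefore
\[
-\,\dot n=2\,\pi\,r^2\rho\sim C\,e^{-2bN/\gamma}
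\]
for some $C>0$. As $n$ is bounded, $N$ must tend to $+\infty$. We multiply by $n=\dot N$ and integrate over $(\tau,+\infty)$, which gives $n^2\sim\frac\gamma b\,C\,e^{-2bN/\gamma}\sim-\frac\gamma b\,\dot n$. Hence $n\sim\gamma/(b\,\tau)$ and $-\dot n\sim\gamma/(b\,\tau^2)$, which is~\eqref{cusp}.\qed

\section{Uniqueness and symmetry breaking}\label{Sec:Unique}

We say that the ground state is \emph{unique and radial} if all ground states are obtained from a single positive radial function by a constant phase and, if $a=0$, a translation.

\begin{theorem}\label{Thm:Unique}
Let $(a,b,\gamma)$ be such that a ground state exists.
\begin{enumerate}
\item[(i)] If $b\le0$ or $\gamma\ge0$, the ground state is unique and radial.
\item[(ii)] If $b>0>\gamma$, the same is true provided that
\[
b\,(1+\Lambda)\le a\,,\quad\mbox{where}\quad\Lambda:=\tfrac12\Big(|\gamma|+\sqrt{\gamma^2+4\,a}\Big)\,.
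\]
\item[(iii)] If $b>0>\gamma$, then for all sufficiently large $t$, no ground state of $E_{ta,tb,t\gamma}$ has a radial modulus. In particular, there are infinitely many positive ground states.
\end{enumerate}
\end{theorem}

By Theorem~\ref{Thm:Existence}, existence depends only on the ray $\{t\,(a,b,\gamma):t>0\}$. Theorem~\ref{Thm:Unique} shows that uniqueness holds along the entire ray if and only if $b\le0$ or $\gamma\ge0$. On a ray with $a>b>0>\gamma$ both behaviors occur, since (ii) applies for small $t$. The proofs of (i) and (ii) rest on a study of the radial equation, which we divide into several steps.

\subsection{A pointwise inequality for radial solutions}

Fix $\gamma\in\R$. A \emph{radial state} is a pair $(u,U)$ of smooth radial functions on $\R^2$ such that $0<u\in\cH_1$, $r\,U'$ is bounded, and~\eqref{EL} holds for some $\mu\in\R$. It is \emph{self-consistent} if~\eqref{SC} holds. For a radial state we define
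\[
p:=-\,\frac{u'}{r\,u}\,,\qquad H:=(u')^2+(\gamma-Q)\,\rho\,.
\]
The function $p$ is smooth and even in $r$, and
\begin{equation}\label{basic}
\rho'=-\,2\,r\,p\,\rho\,,\quad Q=r^2p^2-r\,p'-2\,p\,,\quad H=\rho\,(r\,p'+2\,p+\gamma)\,.
\end{equation}
Since $|U|\le C\,(1+\ell)$, we have $H\in\mathrm L^1(\R^2)$. Differentiating $Q=U-\mu+\gamma\log\rho$, we obtain
\begin{gather}
Q'=U'-2\,\gamma\,r\,p\,,\qquad H'=-\,\rho\,\big(2\,r\,p^2+U'\big)\,,\label{QH}\\
\big(r^3\rho\,p'\big)'=r^3\rho\,\big(2\,p^2+2\,\gamma\,p-U'/r\big)\,.\label{peq}
\end{gather}
The multiplier $\mu$ does not appear in these equations.

\begin{lemma}\label{Lem:H}
If $(u,U)$ is a radial state with $U'\ge0$, then $H\ge0$, $p\ge0$, and $r^2H\to0$ as $r\to+\infty$.
\end{lemma}

\begin{proof}
By~\eqref{QH}, $H$ is nonincreasing. As it is integrable on $\R^2$, we get $H\ge0$ and $r^2H\to0$. If $\gamma\le0$, then $(r^2p)'=r\,(H/\rho-\gamma)\ge0$, so that $p\ge0$.

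If $\gamma>0$, suppose that $(r_1,r_2)$ is a maximal interval on which $u'>0$. By~\eqref{QH}, $Q$ is strictly increasing there. Since $(r\,u')'=r\,Q\,u$ and $u'(r_1)=0$, we must have $Q(r_1)\ge0$. So $r\,u'$ is increasing on $(r_1,r_2)$ and $r_2=+\infty$, which contradicts $u\in\mathrm L^2(\R^2)$.
\end{proof}

In the attractive case, the bound $H\ge0$ can be improved. The next estimate is the key to uniqueness. It is an analogue of Bol's isoperimetric inequality for the Liouville equation, see~\cite{Ba}.

\begin{lemma}\label{Lem:Bol}
Let $a\ge0$, $b\le0$ and $\gamma\in\R$. Any self-consistent radial state satisfies
\[
\Theta:=2\,\pi\,r^2H-|b|\,m\,(1-m)\ge0\quad\forall\,r>0\,.
\]
\end{lemma}

\begin{proof}
By~\eqref{SC} we have $U'\ge0$, so Lemma~\ref{Lem:H} applies and $\Theta$ vanishes at $0$ and at $+\infty$. From $m'=2\,\pi\,r\,\rho$, \eqref{basic} and~\eqref{QH}, we get $(2\,\pi\,r^2H)'=(2\,\gamma-2\,Q-r\,U')\,m'$. Hence
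\[
\Theta'=\Big(2\,\gamma+b-2\,Q-\frac{2\,a\,r^2}{1+r^2}\Big)\,m'\,.
\]
Thus $\Theta/m$ is the average of the bracket over $(0,r)$ with respect to $dm$, and it is enough to prove that this average is nonincreasing in $r$. As $r^2/(1+r^2)$ is increasing, we only have to show that the average of $Q$ is nondecreasing. This amounts to $J\ge0$, where
\begin{equation}\label{J}
J(r):=m\,Q-\int_0^rQ\,dm=m\,Q+r\,p\,m'+\int_0^rs^2\,p(s)^2\,dm(s)\,.
\end{equation}
The second expression comes from an integration by parts in $\int_{B_r}u\,\Delta u\,dx$. Note that $J(0)=0$ and $J'=m\,Q'$. If $\gamma\le0$, then $Q'\ge0$ by~\eqref{QH} and we are done.

Let $\gamma>0$. By~\eqref{Sturm}, \eqref{J} and $p\ge0$, we have $\limsup_{r\to+\infty}J\ge K[u]>0$. If $J$ takes a negative value, it therefore has a negative local minimum at some $r>0$. At this point $Q'=0$ and $(Q'/r)'\ge0$. Since $\rho$ is nonincreasing, so is
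\[
\frac{U'}r=\frac{2\,a}{1+r^2}+2\,|b|\,\frac m{r^2}\,.
\]
From $2\,\gamma\,p=U'/r-Q'/r$ we deduce that $p'(r)\le0$, that is, $Q(r)\ge r^2p(r)^2-2\,p(r)$. We insert this bound in~\eqref{J}, together with the identity
\[
r\,m'(r)=2\,\pi\,r^2\rho(r)=\int_0^r\big(2-2\,s^2p(s)\big)\,dm(s)\,.
\]
The result is
\[
J(r)\ge\int_0^r\Big((r^2-s^2)\,p(r)^2+s^2\,\big(p(r)-p(s)\big)^2\Big)\,dm(s)\ge0\,,
\]
a contradiction.
\end{proof}

\subsection{Uniqueness of radial solutions}

\begin{proposition}\label{Prop:Radial}
Let $(u_1,U_1)$ and $(u_2,U_2)$ be two radial states, with the same $\gamma\in\R$ and possibly different multipliers. Then $u_1=u_2$ in each of the following cases:
\begin{enumerate}
\item[(a)] $U_1'=U_2'\ge0$,
\item[(b)] both states are self-consistent, with the same $a\ge0$ and $b\le0$.
\end{enumerate}
\end{proposition}

We compare Pohozaev-type functions of the two solutions, weighted by the ratio of the densities. For local equations, this idea is used for instance in~\cite{KT,SW}. Here the Poisson term is absorbed by a correction which is quadratic in the masses.

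\begin{proof}
In both cases $U_i'\ge0$, so Lemma~\ref{Lem:H} applies to both states. Let
\[
\eta:=p_2-p_1\,,\qquad w:=\rho_2/\rho_1\,,\qquad P:=2\,\pi\,r^3\rho_2\,\eta'\,.
\]
We have $w'=-\,2\,r\,\eta\,w$ and $m_2'=w\,m_1'$. Since the total masses are equal, it is enough to show that $\eta\equiv0$. Subtracting the equations~\eqref{peq}, we get
\[
\eta''+\Big(\frac3r-2\,r\,p_2\Big)\,\eta'=2\,\eta\,\big(r\,p_1'+2\,p_1+\gamma+\eta\big)-\frac{U_2'-U_1'}r\,.
\]
Together with~\eqref{basic}, this gives
\begin{align}
P&=2\,\pi\,r^2\,\big(H_2-w\,H_1-2\,\rho_2\,\eta\big)\,,\label{P}\\
P'&=4\,\pi\,r^3\,\eta\,\big(w\,H_1+\rho_2\,\eta\big)-r\,(U_2'-U_1')\,m_2'\,.\label{Pprime}
\end{align}

\noindent\emph{Step 1: a propagation property.} Let $0\le r_0<r_1\le+\infty$. Assume that $U_2'\le U_1'$ on $(r_0,r_1)$, that $\eta(r_0)\ge0$ and $\eta'(r_0)\ge0$, and that either $\eta(r_0)>0$ or $U_2'(r_0)<U_1'(r_0)$. We claim that $\eta$, $P$ and $P'$ are positive on $(r_0,r_1)$.

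Indeed, by~\eqref{Pprime}, $P'>0$ immediately to the right of $r_0$, and so the same holds for $P$ and $\eta$. As long as $\eta>0$, \eqref{Pprime} gives $P'>0$. Hence $\eta$ keeps increasing and cannot vanish.\smallskip

\noindent\emph{Step 2: proof of} (a). Suppose that $\eta(r)>0$ for some $r>0$, and let $r_0$ be a maximum point of $\eta$ on $[0,r]$. As $\eta'(0)=0$, we have $\eta'(r_0)\ge0$. By Step~1, $\eta$ is positive and $P$ is positive and increasing on $(r_0,+\infty)$. But~\eqref{P} gives $P\le2\,\pi\,r^2H_2\to0$, a contradiction. So $\eta\le0$, and $\eta\equiv0$ by symmetry.\smallskip

\noindent\emph{Step 3: proof of} (b). By (a) we may assume that $b<0$. The pairs $(u_i,U_i)$ solve the elliptic system formed by~\eqref{EL} and $\Delta U=a\,\Delta\ell-4\,\pi\,b\,u^2$. This system is analytic for $u>0$, so they are real analytic~\cite{Mo}. Suppose that $\eta\not\equiv0$. After exchanging the indices if necessary, $\eta$ is positive on a maximal interval $(0,R)$ with $0<R\le+\infty$. For $\sigma\le1$, let
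\[
\Xi_\sigma:=P-|b|\,\Big(m_2\,(\sigma-m_2)-w\,m_1\,(\sigma-m_1)\Big)\,.
\]
The derivative of the last bracket is $-\,2\,(m_2-m_1)\,m_2'+2\,r\,\eta\,w\,m_1\,(\sigma-m_1)$. Since $r\,(U_2'-U_1')=2\,|b|\,(m_2-m_1)$, the Poisson term in~\eqref{Pprime} cancels and
\[
\Xi_\sigma'=2\,r\,\eta\,w\,\big(\Theta_1+|b|\,(1-\sigma)\,m_1\big)+4\,\pi\,r^3\rho_2\,\eta^2\,.
\]
By Lemma~\ref{Lem:Bol}, $\Xi_\sigma$ is strictly increasing on $(0,R)$, and $\Xi_\sigma(0)=0$. On the other hand, \eqref{P} shows that on this interval
\[
\Xi_1=\Theta_2-w\,\Theta_1-4\,\pi\,r^2\rho_2\,\eta\le\Theta_2\,.
\]
As $\Theta_2$ vanishes at infinity, $R$ is finite. Then $\eta(R)=0$ and $P(R)\le0$, so that $\Xi_\sigma(R)>0$ implies
\begin{equation}\label{atR}
m_2\,(\sigma-m_2)<w\,m_1\,(\sigma-m_1)\quad\mbox{at }r=R\,,\quad\forall\,\sigma\le1\,.
\end{equation}
The choice $\sigma=m_1(R)$ gives $m_2(R)>m_1(R)$.

Let $R'\in(R,+\infty]$ be the first point after $R$ at which $m_1=m_2$, and now let $\sigma\le1$ be this common value, with $\sigma=1$ if $R'=+\infty$. On $[R,R')$ we have $U_1'<U_2'$. Step~1, with the indices exchanged, shows that $\eta<0$ on $(R,R')$. So $w$ is increasing there and
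\[
\sigma-m_2(R)=\int_R^{R'}w\,dm_1\ge w(R)\,\big(\sigma-m_1(R)\big)>0\,.
\]
Combined with $m_2(R)>m_1(R)$, this contradicts~\eqref{atR}.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Unique}}

\noindent\emph{Proof of} (i). If $b\ge0$ and $\gamma\ge0$, we apply Lemma~\ref{Lem:EL}. If $a=b=0$, the ground states are the Gaussians of Case~2 above. In the remaining cases $b\le0$ and $(a,b)\neq(0,0)$. By~\eqref{rearr} and its equality cases, a positive ground state is radial, after a translation if $a=0$. By Lemma~\ref{Lem:EL} it defines a self-consistent radial state, and Proposition~\ref{Prop:Radial}\,(b) concludes the proof.\medskip

\noindent\emph{Proof of} (ii). We have $0<b<a$. By Case~1 above, $E$ has a positive minimizer $u$ among radial functions. With $U$ as in~\eqref{U}, $(u,U)$ is a self-consistent radial state. We first show that $U$ is increasing.

Since $U'/r\le2\,a$ and $\Lambda$ is the positive root of $p^2+\gamma\,p-a$, the right-hand side of~\eqref{peq} is positive wherever $p>\Lambda$ and $r>0$. Suppose that $p>\Lambda$ somewhere. As in Step~2 above, there is $r_0\ge0$ with $p(r_0)>\Lambda$ and $p'(r_0)\ge0$, and then $r^3\rho\,p'$ is positive and increasing on $(r_0,+\infty)$. This is impossible, because $r^2\rho\,p'=r\,(H-\gamma\,\rho)+2\,u\,u'$ is integrable on $(1,+\infty)$. So $p\le\Lambda$, which means that the ratio of $\rho$ to the probability density $\frac\Lambda\pi\,e^{-\Lambda r^2}$ is nondecreasing. Hence, for $r>0$,
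\[
m(r)\le1-e^{-\Lambda r^2}<\min\{1,\Lambda\,r^2\}\le(1+\Lambda)\,\frac{r^2}{1+r^2}\,,
\]
and $U'>0$ by~\eqref{SC} and the assumption.

We now freeze $U$ and consider $E_U[v]:=K[v]+\int U\,|v|^2\,dx+\gamma\,S[v]$ on $\cH_1$. By~\eqref{kbounds}, $U-(a-b)\,\ell$ is bounded. So $E_U$ differs from $E_{a-b,0,\gamma}$ by a bounded term which is continuous in $\mathrm L^2$, and it has a minimizer as in Case~1. As in Lemma~\ref{Lem:EL}, any minimizer is, up to a phase, a smooth positive solution of~\eqref{EL}. It is radial by~\eqref{rearr}, since $U'>0$. By Proposition~\ref{Prop:Radial}\,(a), it equals $u$.

Finally, for any $v\in\cH_1$ and with $f=|v|^2-u^2$,
\[
E[v]-E[u]=E_U[v]-E_U[u]+b\iir{k(x,y)\,f(x)\,f(y)}\,.
\]
By Lemma~\ref{Lem:Kernel}, this is positive unless $v=u$ up to a phase.\medskip

\noindent\emph{Proof of} (iii). We compare the radial and the unrestricted infima, as is done for the three-dimensional Schr\"odinger-Poisson-Slater energy in~\cite{Ru,BG}. Let us write $(a,b,-g)$ for the parameters multiplied by $t$. Then $a\ge b>0$, and $\theta:=\min\{1,2\,b/g\}$ does not depend on $t$. We assume that $g\ge1$.

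Let $u\in\cH_1$ be radial and set $K_1:=\max\{K[u],1\}$. By~\eqref{Strauss},
\[
m(r)\le2\,r\,\sqrt{K_1}\qquad\mbox{and}\qquad S\le\frac12\log K_1+\int_0^1m\,\frac{dr}r\,.
\]
We also have $S\le\log K_1$ by~\eqref{LS}. By Newton's theorem,
\[
I\ge\iir{\Big(\log\frac1{\max\{|x|,|y|\}}\Big)_+\rho(x)\,\rho(y)}=\int_0^1m^2\,\frac{dr}r\,.
\]
Using the two bounds on $S$ with weights $\theta$ and $1-\theta$, we find that
\[
E[u]\ge K+b\,I-g\,S\ge K-g\,\Big(1-\frac\theta2\Big)\log K_1+\int_0^1\big(b\,m^2-g\,\theta\,m\big)\,\frac{dr}r\,.
\]
The interval $(0,K_1^{-1/2})$ contributes at least $-\,2\,g$ to the integral. On the rest of $(0,1)$ we use $b\,m^2-g\,\theta\,m\ge-\,g^2\theta^2/(4\,b)\ge-\,g\,\theta/2$. Since $\log K_1\le\log g+K/g$, we arrive at
\begin{equation}\label{radial}
E[u]\ge K-g\,\Big(1-\frac\theta4\Big)\log K_1-2\,g\ge-\,\Big(1-\frac\theta4\Big)\,g\log g-2\,g\,.
\end{equation}

Next, fix an integer $N>2\,b/(g\,\theta)$, distinct points $x_1,\dots,x_N\in\R^2$, and a smooth compactly supported $\phi\in\cH_1$, all independent of $t$. Let
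\[
v(x):=\sqrt{\frac gN}\;\sum_{j=1}^N\phi\big(\sqrt g\,(x-x_j)\big)\,.
\]
For large $t$ the supports are disjoint, so $v\in\cH_1$. We have $K[v]=O(g)$, $L[v]=O(1)$, $S[v]=\log g+O(1)$ and $D[v]=\frac1{2N}\log g+O(1)$. Therefore
\[
E[v]=-\,\Big(1-\frac b{2\,N\,g}\Big)\,g\log g+O(g)\,.
\]
By the choice of $N$, this is smaller than the right-hand side of~\eqref{radial} for large $t$. The modulus of a ground state is again a ground state, so it cannot be radial. Its rotations give infinitely many positive ground states.\qed

\subsection{A consequence and some open questions}

Take $a=0$, $b<0$ and $\vartheta:=2\,\gamma/|b|<1$. After optimizing over dilations, the minimization of $E$ is equivalent to finding the best constant $C_\vartheta$ in the \emph{logarithmic interpolation inequality}
\[
2\,D[u]\le\vartheta\,S[u]+(1-\vartheta)\log K[u]+C_\vartheta\quad\forall\,u\in\cH_1\,.
\]
Theorems~\ref{Thm:Existence} and~\ref{Thm:Unique} show that for every $\vartheta\in(-\infty,1)$ there is an optimal function, which is unique up to phases, translations and dilations. The case $\vartheta=0$ corresponds to~\cite{St}, and the endpoint $\vartheta=1$ is the logarithmic Hardy-Littlewood-Sobolev inequality.

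In the repulsive and focusing case, we do not determine where the transition to non-radial ground states occurs, nor whether it occurs only once on each ray. The condition in Theorem~\ref{Thm:Unique}\,(ii) is not expected to be optimal. In particular, symmetry at weak coupling remains open when $a=b>0>\gamma$.

\end{document}
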